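\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Cat}{\mathscr C}
\newcommand{\wcol}{{\circ}}
\newcommand{\bcol}{{\bullet}}
\newcommand{\tiltimes}{\mathbin{\tilde\times}}
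\newcommand{\tilstar}{\mathbin{\tilde *}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spanlin}{span}

\begin{document}
\title[Twisted complexifications and glued products]{Twisted complexifications and glued products of compact matrix quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42 (Primary); 16T20, 46L67 (Secondary)}
\keywords{compact matrix quantum group, complexification, global colourization, degree of reflection, coamenability}

\begin{abstract}
Gromada proved that the globally colourized compact matrix quantum groups with degree of reflection zero are tensor complexifications of orthogonal quantum groups, and left the positive degrees open. We show that the corresponding statement fails in every positive degree, and we give the full classification: the complexification has to be twisted by a uniquely determined central group-like element. We also describe free complexifications with no assumption on the degree of reflection, as a special case of a result on arbitrary glued free products. Finally, we find the irreducible representations of the Gromada--Weber products $G\times_{2k}H$ for $k\ge1$ and decide their coamenability for all $k\ge0$.
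\end{abstract}

\maketitle

\section*{Introduction}

This article deals with the passage from orthogonal to unitary compact matrix quantum groups in the sense of Woronowicz \cite{Wor87}. Much of what is known about it was first observed for \emph{easy} quantum groups \cite{BS09,TW17,TW18}, whose intertwiners are described by partitions. In \cite{Gro22}, Gromada extended a number of those observations to arbitrary compact matrix quantum groups. His characterizations of the tensor and free complexifications restrict an invariant called the \emph{degree of reflection}. Our aim is to remove these restrictions.

Let $G$ and $H$ have fundamental representations $u$ and $v$. The entries of $u\otimes v$ generate a quotient $G\tiltimes H$ of the tensor product and a quotient $G\tilstar H$ of the free product. These are the \emph{glued products} of \cite{TW17}. When the second factor is the dual $\hat\Z_k$ of a cyclic group with generator $z$ (where $\Z_0:=\Z$), one speaks of the \emph{tensor} and \emph{free $k$-complexification}. For a matrix group, the degree of reflection is the number of scalar matrices in it, or zero if there are infinitely many.

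A quantum group $G\subset U^+(F)$ is \emph{globally colourized} if $u^\wcol\otimes u^\bcol=u^\bcol\otimes u^\wcol$, where $u^\wcol=u$ and $u^\bcol=F\bar uF^{-1}$. If such a $G$ is easy and has degree of reflection $k$, then
\begin{equation}\tag{$*$}\label{eq.star}
G=(G\cap O^+(F))\tiltimes\hat\Z_k
\end{equation}
by \cite[Theorem~B]{Gro18}. Without easiness, \eqref{eq.star} is proved in \cite[Theorem~B]{Gro22} for $k=0$ and $F\bar F$ scalar. The case $k\ge1$ is posed there as an open problem, see \cite[Remark~3.16]{Gro22}, and we know of no later progress on it.

To state the solution, take a central group-like element $\chi\in O(H)$ of degree~$k$. We define the \emph{twisted complexification} $H\tiltimes_\chi\hat\Z_k$ as the quantum subgroup of $H\tiltimes\hat\Z$ given by the relation $\chi z^k=1$. Our main result is the following.

\begin{customthm}{A}[Theorems \ref{T.class} and \ref{T.crit}]\label{T.A}
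Let $F$ be any invertible matrix and $k\ge1$. The assignment $(H,\chi)\mapsto G=H\tiltimes_\chi\hat\Z_k$ is a bijection between
\begin{enumerate}
\item pairs consisting of a quantum group $H\subset O^+(F)$ with degree of reflection two and a central group-like element $\chi\in O(H)$ of the same parity as $k$,
\item globally colourized quantum groups $G\subset U^+(F)$ with degree of reflection $k$.
\end{enumerate}
For even $k$, equality \eqref{eq.star} holds if and only if $\chi=1$. For odd $k$, it holds if and only if $\chi^2=1$.
\end{customthm}

In particular, \eqref{eq.star} fails for every $k\ge1$. For even $k$ it fails even among quantum groups containing $S_N$ (Section~\ref{secc.ex}). We also show that the hypothesis on $F$ is superfluous for $k=0$.

The twist has nothing to do with orthogonality. It is exactly the information that tensor complexification forgets. The next result says this and extends \cite[Theorem~A(1),(2)]{Gro22} to the twisted setting.

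\begin{customthm}{B}[Theorem \ref{T.twist}]\label{T.B}
Let $H$ be any compact matrix quantum group and $k\ge1$. The quantum groups $G$ with degree of reflection $k$ and $G\tiltimes\hat\Z=H\tiltimes\hat\Z$ are exactly the twisted complexifications $H\tiltimes_\chi\hat\Z_k$, and $G$ determines $\chi$. Their intertwiners are
$$\Mor(u^{\otimes w_1},u^{\otimes w_2})=\begin{cases}\Mor(\chi^nv^{\otimes w_1},v^{\otimes w_2})&\text{if }c(w_2)-c(w_1)=nk,\ n\in\Z,\\ \{0\}&\text{if }c(w_2)-c(w_1)\notin k\Z.\end{cases}$$
\end{customthm}

For matrix groups, Theorems \ref{T.A} and \ref{T.B} come down to Goursat's lemma, as in Du Val's list of the finite subgroups of $U_2$ \cite{DV64}. Cutting out a quantum subgroup by a central group-like element is familiar from $SU_q(N)\subset U_q(N)$; see \cite{Gir26} for other $q$-deformations.

We turn to the free case. By \cite[Theorem~C]{Gro22}, the category of $G\tilstar\hat\Z_l$ is generated by the fixed vectors of $G$ on alternating words of even length, provided that either $l=0$, or both $l$ and the degree of reflection differ from one. The degree of reflection turns out not to be the relevant invariant. We call $G$ \emph{balanced} if it has no non-zero fixed vector on an alternating word of odd length.

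\begin{customthm}{C}[Theorem \ref{T.free} and Corollary \ref{C.free}]\label{T.C}
If $G$ and $H$ are both balanced, then the category of $G\tilstar H$ is generated by its fixed vectors on alternating words of even length. Otherwise $O(G\tilstar H)=O(G*H)$. The quantum groups $G\tilstar\hat\Z_l$, $l\neq1$, all coincide if $G$ is balanced, and they are pairwise distinct if it is not.
\end{customthm}

We also list the irreducibles of $G\tilstar H$ and give generators for the category of every $G\tilstar\hat\Z_l$. Free complexification goes back to Banica \cite{Ban99,Ban08}, and Raum \cite{Rau12} found the irreducibles of $G\tilstar\hat\Z$ for a class of orthogonal $G$. Our argument is a matrix version of the fact, due to Nica and Speicher \cite{NS97}, that products of free diagonally balanced pairs are $R$-diagonal.

The last part concerns the products $G\times_{2k}H$ of Gromada and Weber \cite{GW22}, which lie between the tensor and the free product. Their irreducibles and coamenability are treated in \cite[Section~4.3]{Gro22} for orthogonal $G$ and $H=\hat\Z_2$, and the case of arbitrary factors is left open there.

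\begin{customthm}{D}[Theorem \ref{T.inter}]\label{T.D}
Let $G$ and $H$ have degrees of reflection $m$ and $n$, let $k\ge1$, and put $\Sigma=\langle g,t\mid g^m=t^n=e,\ (gt)^k=(tg)^k\rangle$. The irreducibles of $G\times_{2k}H$ are indexed by the triples $(\alpha,\beta,\gamma)\in\Irr G\times\Irr H\times\Sigma$ such that the image of $\gamma$ in $\Z_m\times\Z_n$ is the pair of degrees of $\alpha$ and $\beta$. The product is coamenable if and only if both factors are and
$$\frac1m+\frac1n+\frac1k\ge1,\qquad\text{where }\frac10:=0.$$
\end{customthm}

For $k=0$ we decide coamenability for all factors in Theorem~\ref{T.zero}. The irreducibles of $G\times_0H$ are obtained only under an extra assumption, which holds whenever each factor is orthogonal, globally colourized, or classical.

\section{Preliminaries}

We refer to \cite{NT13} for the general theory. We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. A product of subspaces of an algebra means the linear span of the products of their elements.

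\subsection{Compact matrix quantum groups}
By a quantum group we mean a compact matrix quantum group $G$ with a unitary fundamental representation $u$. We work with the Hopf $*$-algebra $O(G)=\C\langle x_{ij},x_{ij}^*\rangle/I_G$ generated by the entries of $u$. We write $H\subset G$ if $I_H\supset I_G$, and $H=G$ if the ideals coincide. The intersection $G\cap H$ corresponds to $I_G+I_H$. A \emph{group-like element} is a one-dimensional unitary representation.

If $p$ and $q$ are unitary representations of the same size, then the entries of $p-q$ generate a Hopf $*$-ideal (note that $p^*-q^*=p^*(q-p)q^*$). Hence the relation $p=q$ defines a quantum subgroup.

Every $G$ is contained in some $U^+(F)$, which means that $u^\wcol:=u$ and $u^\bcol:=F\bar uF^{-1}$ are both unitary. For an arbitrary invertible $F$, we let $O^+(F)\subset U^+(F)$ be given by the relation $u^\wcol=u^\bcol$.

\subsection{Representation categories}
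We write $\Mor(p,q)=\{T\mid Tp=qT\}$ and $\Fix(p)=\Mor(1,p)$. The tensor product of matrices over an algebra is $p\otimes q=p_{13}q_{23}$. For a word $w$ in the letters $\wcol,\bcol$, we denote by $u^{\otimes w}$ the corresponding tensor product, by $|w|$ the length of $w$, and by $c(w)$ the number of white letters minus the number of black ones. The spaces $\Mor(u^{\otimes w_1},u^{\otimes w_2})$ form the category $\Cat_G$. By Tannaka--Krein duality \cite{Wor88}, it determines $G$, and adding generators to it amounts to imposing the corresponding intertwining relations; see \cite[Section~2]{Gro22}.

The entries of the irreducibles $u^\alpha$, $\alpha\in\Irr G$, form a basis of $O(G)$, and each subcoalgebra is spanned by the entries of some of them. Entries of inequivalent irreducibles are orthogonal with respect to the Haar state $h$. For a unitary representation $p$, the matrix $(\id\otimes h)(p)$ is the orthogonal projection onto $\Fix(p)$. Since $h$ is faithful on $O(G)$, its values on monomials in $u_{ij},u_{ij}^*$ determine $G$.

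The following cancellation rule will be used twice.

\begin{lem}\label{L.legs}
Let $p,q\in M_N(D)$ and $p',q'\in M_{N'}(D)$ be unitary matrices over a unital $*$-algebra $D$ with $p\otimes p'=q\otimes q'$. Then there is a unitary $s\in D$ such that $p=qs$ and $q'=sp'$.
\end{lem}
\begin{proof}
The hypothesis gives $(q^*p)_{13}=(q'p'^*)_{23}$. The left side has trivial second leg and the right side has trivial first leg, so both equal $1\otimes1\otimes s$ for some unitary~$s$.
\end{proof}

\subsection{Products and coamenability}
From now on, $G$ and $H$ have fundamental representations $u$ and $v$, and we put
$$A=O(G),\qquad B=O(H),\qquad U=\spanlin\{u_{ij}\},\qquad V=\spanlin\{v_{ij}\}.$$
We use the following results of Wang \cite{Wan95a,Wan95b}. The irreducibles of the tensor product $G\times H$, with algebra $A\otimes B$, are the $u^\alpha\otimes v^\beta$. The non-trivial irreducibles of the free product $G*H$, with algebra $A*B$, are the products $\rho_1\otimes\dots\otimes\rho_r$ of non-trivial irreducibles taken alternately from the two factors. Neither list has repetitions. The algebras $A$ and $B$ are free with respect to the Haar state of $G*H$.

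The glued products $G\tiltimes H$ and $G\tilstar H$ have fundamental representation $u\otimes v$. Their algebras are the $*$-subalgebras of $A\otimes B$ and $A*B$ generated by its entries. Both operations are associative.

A compact quantum group is \emph{coamenable} if its counit is bounded for the norm of the GNS representation of $h$ \cite{BMT01}. This property passes to Hopf $*$-subalgebras and to tensor products. For the dual of a discrete group, it is equivalent to amenability of the group.

\subsection{Degree of reflection}
The \emph{degree of reflection} $k(G)\in\N_0$ is determined by
$$\{c(w)\mid\Fix(u^{\otimes w})\neq\{0\}\}=k(G)\,\Z.$$
The algebra $A$ has a $\Z_l$-grading with $\deg u_{ij}=1$ and $\deg u_{ij}^*=-1$ if and only if $l$ divides $k(G)$; see \cite[Lemma~3.10, Proposition~3.11]{Gro22}. The entries of an irreducible $u^\alpha$ are homogeneous of a common degree $d_\alpha\in\Z_{k(G)}$.

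For $j\in\Z$, let $A_j=O(G)_j$ be the span of the entries of all $u^{\otimes w}$ with $c(w)=j$.

\begin{lem}\label{L.grading}
Put $k=k(G)$.
\begin{enumerate}
\item The space $A_j$ is the whole component of degree $j$ of the $\Z_k$-grading. In particular, $1\in A_j$ if and only if $k$ divides $j$.
\item We have $A_iA_j=A_{i+j}$ and $A_1=A_0U=UA_0$.
\item If a unital subalgebra $C\subset A$ satisfies $UCU^*\subset C$ and $U^*CU\subset C$, then $A_0\subset C$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $A_iA_j\subset A_{i+j}$. A unit vector $\xi\in\Fix(u^{\otimes w})$ with $c(w)=\pm k$ gives $1=\xi^*u^{\otimes w}\xi\in A_{\pm k}$. Hence $A_j=A_{j+k}$, which proves (1).

Unitarity gives $1\in A_{-j}A_j$, so $A_{i+j}\subset A_{i+j}A_{-j}A_j\subset A_iA_j$. The rest of (2) follows in the same way from $1\in U^*U$ and $1\in UU^*$.

A non-empty word with $c(w)=0$ is either a concatenation of two shorter such words, or of the form $\wcol w'\bcol$ or $\bcol w'\wcol$ with $c(w')=0$. So (3) follows by induction on the length.
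\end{proof}

\section{Glued tensor products}

\subsection{Reversing the tensor complexification}
We first identify the algebra of a glued tensor product. For $H=\hat\Z_l$, the list of irreducibles below is \cite[Proposition~3.23]{Gro22}.

\begin{prop}\label{P.tensor}
We have $O(G\tiltimes H)_j=A_j\otimes B_j$ for all $j\in\Z$. Consequently, $k(G\tiltimes H)=\lcm(k(G),k(H))$, and the irreducibles of $G\tiltimes H$ are the $u^\alpha\otimes v^\beta$ with $d_\alpha\equiv d_\beta$ modulo $\gcd(k(G),k(H))$.
\end{prop}
\begin{proof}
Put $E=O(G\tiltimes H)$. Clearly $E_j\subset A_j\otimes B_j$. Let $C=\{d\in A\mid d\otimes1\in E_0\}$. For $a,a'\in U$ and $d\in C$,
\begin{align*}
ada'^*\otimes1&=\sum_l(a\otimes v_{1l})(d\otimes1)(a'\otimes v_{1l})^*\in E_0,\\
a^*da'\otimes1&=\sum_l(a\otimes v_{l1})^*(d\otimes1)(a'\otimes v_{l1})\in E_0.
\end{align*}
By Lemma~\ref{L.grading}(3), $A_0\otimes1\subset E_0$. By symmetry, $E_0=A_0\otimes B_0$. Therefore
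$$A_j\otimes B_j\subset(A_j\otimes B_j)E_{-j}E_j\subset E_0E_j=E_j.$$
The remaining claims follow from Lemma~\ref{L.grading}(1) and Wang's list of irreducibles.
\end{proof}

In particular, $O(G\tiltimes\hat\Z)=\bigoplus_{j\in\Z}A_jz^j$. So $G\tiltimes\hat\Z$ has degree of reflection zero, and it equals $G$ if $k(G)=0$.

Now let $K$ be a quantum group with $k(K)=0$, let $k\in\N$, and let $\delta\in O(K)_k$ be a central group-like element. We denote by $K_\delta$ the quantum subgroup given by $\delta=1$ and by $\pi\colon O(K)\to O(K_\delta)$ the quotient map.

\begin{prop}\label{P.descent}
Fix $k\in\N$.
\begin{enumerate}
\item The map $\pi$ is injective on every $O(K)_j$ and maps $\bigoplus_{j=0}^{k-1}O(K)_j$ bijectively onto $O(K_\delta)$.
\item The assignment $(K,\delta)\mapsto K_\delta$ is a bijection onto the set of quantum groups with degree of reflection $k$. Its inverse is $G\mapsto(G\tiltimes\hat\Z,z^k)$.
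\item For $l\in\N$ we have $K_\delta\tiltimes\hat\Z_l=K_{\delta^r}$, where $r=\lcm(k,l)/k$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $M=\bigoplus_{j=0}^{k-1}O(K)_j$. Multiplication by $\delta$ is a bijection $O(K)_j\to O(K)_{j+k}$, so $O(K)=\bigoplus_{n\in\Z}\delta^nM$. As $\delta$ is central, $\ker\pi=(\delta-1)O(K)$, and this is a linear complement of $M$. Since $\pi(\delta^na)=\pi(a)$, we get (1).

The space $O(K_\delta)_j=\pi(O(K)_j)$ depends only on $j$ modulo $k$. By (1), it contains $1$ exactly when $k$ divides $j$. Hence $k(K_\delta)=k$. Again by (1), the formula $a\mapsto\pi(a)z^j$ for $a\in O(K)_j$ defines a $*$-isomorphism $O(K)\to O(K_\delta\tiltimes\hat\Z)$. It respects the fundamental representations and sends $\delta$ to $z^k$. So $(K,\delta)$ is recovered from $K_\delta$ as stated.

Conversely, let $k(G)=k$ and $K=G\tiltimes\hat\Z$. Then $z^k\in A_kz^k=O(K)_k$ is central and group-like. Take $l\in\N$ and put $L=\lcm(k,l)$. The natural surjection $O(K)\to O(G\tiltimes\hat\Z_l)$ sends $z^L$ to $1$ and is injective on each $A_jz^j$. The images of these spaces for $0\le j<L$ are linearly independent, because $k(G\tiltimes\hat\Z_l)=L$. Applying (1) to $z^L$, we get $G\tiltimes\hat\Z_l=K_{z^L}$. The case $l=1$ completes the proof of (2), and the general case is (3).
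\end{proof}

\subsection{Twisted complexification}

\begin{defn}
Let $H$ be a quantum group, $k\in\N$, and let $\chi\in B_k$ be a central group-like element of $B$. The \emph{twisted complexification} is
$$H\tiltimes_\chi\hat\Z_k:=(H\tiltimes\hat\Z)_{\chi z^k}.$$
\end{defn}

For a matrix group $H$, this is the group $\{\lambda g\mid\lambda\in\T,\ g\in H,\ \lambda^k\chi(g)=1\}$. If $k(H)$ divides $k$, then $\chi=1$ is allowed and gives $H\tiltimes\hat\Z_k$ by Proposition~\ref{P.descent}.

\begin{thm}\label{T.twist}
Let $H$ be a quantum group and $k\in\N$. The map $\chi\mapsto H\tiltimes_\chi\hat\Z_k$ is a bijection onto the set of quantum groups $G$ with $k(G)=k$ and $G\tiltimes\hat\Z=H\tiltimes\hat\Z$. For $G=H\tiltimes_\chi\hat\Z_k$, the following holds.
\begin{enumerate}
\item A polynomial $f$ with $\Z$-homogeneous components $f_j$ lies in $I_G$ if and only if
$$\sum_{n\in\Z}\chi^{-n}f_{r+nk}(v)=0\qquad\text{for }r=0,\dots,k-1.$$
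\item If $c(w_2)-c(w_1)=nk$ with $n\in\Z$, then
$$\Mor(u^{\otimes w_1},u^{\otimes w_2})=\Mor(\chi^nv^{\otimes w_1},v^{\otimes w_2}).$$
All other morphism spaces of $\Cat_G$ vanish.
\item The representations $\pi(v^\beta z^r)$, where $\beta\in\Irr H$, $0\le r<k$ and $r\equiv d_\beta$ modulo $k(H)$, form a complete set of pairwise inequivalent irreducibles of $G$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $K=H\tiltimes\hat\Z$, so that $O(K)_k=B_kz^k$. An element $\chi z^k$ is group-like if and only if $\chi$ is. It commutes with all $v_{ij}z$ and their adjoints if and only if $\chi$ is central in $B$. So the first claim is Proposition~\ref{P.descent}(2).

Since $\pi(\chi z^k)=1$, we have
\begin{equation}\label{eq.reduce}
\pi(bz^{j+nk})=\pi(\chi^{-n}bz^j)\qquad\text{for }b\in B_{j+nk}.
\end{equation}
Hence $f(u)=\sum_{r=0}^{k-1}\pi\bigl(\sum_n\chi^{-n}f_{r+nk}(v)z^r\bigr)$, and (1) follows from Proposition~\ref{P.descent}(1).

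If $c(w_2)-c(w_1)=nk$, then \eqref{eq.reduce} gives
$$Tu^{\otimes w_1}-u^{\otimes w_2}T=\pi\bigl((Tv^{\otimes w_1}-\chi^{-n}v^{\otimes w_2}T)z^{c(w_1)}\bigr).$$
As $\pi$ is injective on $O(K)_{c(w_1)}$, we obtain the formula in (2). The other spaces vanish because $O(G)$ is $\Z_k$-graded.

The entries of the representations $v^\beta z^r$ in (3) form a basis of $\bigoplus_{r=0}^{k-1}O(K)_r$. So their images form a basis of $O(G)$, which implies (3).
\end{proof}

\subsection{Global colourization}

\begin{defn}[\cite{Gro22}]
A quantum group $G\subset U^+(F)$ is \emph{globally colourized} if
\begin{equation}\label{eq.glob}
u^\wcol\otimes u^\bcol=u^\bcol\otimes u^\wcol.
\end{equation}
\end{defn}

This is relation (3.2) of \cite{Gro22}, the one used in the proofs there. Relation (3.1) of that paper is printed with the indices in a different order. The matrix groups in Section~\ref{secc.ex} satisfy both.

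\begin{lem}\label{L.y}
A quantum group $G\subset U^+(F)$ is globally colourized if and only if $u^\wcol=yu^\bcol$ for a central group-like element $y\in A_2$. In that case, $G\cap O^+(F)$ is given by the relation $y=1$.
\end{lem}
\begin{proof}
Lemma~\ref{L.legs} applied to \eqref{eq.glob} gives a unitary $y$ with $u^\wcol=u^\bcol y=yu^\bcol$. So $y$ commutes with $U^*$. Being unitary, it commutes with $U$ too, and is therefore central. The entries of $y1_N=u^\wcol(u^\bcol)^*$ lie in $UU\subset A_2$. Moreover,
$$\Delta(y)\Delta(u^\bcol_{ij})=\Delta(u^\wcol_{ij})=(y\otimes y)\Delta(u^\bcol_{ij}),$$
and the matrix $(\Delta(u^\bcol_{ij}))$ is invertible. So $y$ is group-like. The converse and the last claim are immediate.
\end{proof}

\begin{thm}\label{T.class}
Let $F$ be any invertible matrix. The globally colourized quantum groups $G\subset U^+(F)$ are exactly
\begin{enumerate}
\item $H\tiltimes\hat\Z$, with degree of reflection zero,
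\item $H\tiltimes_\chi\hat\Z_k$, with degree of reflection $k\in\N$,
\end{enumerate}
where $H\subset O^+(F)$ has degree of reflection two and $\chi\in O(H)$ is a central group-like element of the same parity as $k$. The data are determined by $G$; in particular,
$$H=(G\tiltimes\hat\Z)\cap O^+(F).$$
\end{thm}
\begin{proof}
If $H\subset O^+(F)$, then $(vz)^\bcol=vz^*$. So $H\tiltimes\hat\Z$ is globally colourized with $y=z^2$, and all its quantum subgroups are globally colourized too.

Conversely, let $G$ be globally colourized. Then so is $K:=G\tiltimes\hat\Z$, since $z$ cancels on both sides of \eqref{eq.glob}. Let $y\in O(K)_2$ be given by Lemma~\ref{L.y}, and put $H:=K\cap O^+(F)=K_y$. By Proposition~\ref{P.descent}(2), we have $k(H)=2$ and $H\tiltimes\hat\Z=K$. If $k(G)=0$, then $G=K$. Otherwise Theorem~\ref{T.twist} gives $G=H\tiltimes_\chi\hat\Z_k$ for $k=k(G)$ and a unique $\chi\in B_k$. As $k(H)=2$, the space $B_k$ is the even or the odd part of $B$ according to the parity of $k$.

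Finally, suppose that $G$ is obtained from some $H$ as in (1) or (2). Then $G\tiltimes\hat\Z=H\tiltimes\hat\Z$. The intersection of the latter with $O^+(F)$ is $(H\tiltimes\hat\Z)_{z^2}$, which equals $H$ by Proposition~\ref{P.descent}(2).
\end{proof}

We can now say exactly when no twist is needed. Conditions (2) and (5) below are the two forms of the problem in \cite[Remark~3.16]{Gro22}.

\begin{thm}\label{T.crit}
Let $G=H\tiltimes_\chi\hat\Z_k$ be as in Theorem~\ref{T.class}(2), and put $k'=k/\gcd(k,2)$. The following are equivalent.
\begin{enumerate}
\item $G=H'\tiltimes\hat\Z_l$ for some $H'\subset O^+(F)$ and $l\in\N_0$.
\item $G=(G\cap O^+(F))\tiltimes\hat\Z_k$.
\item $(u^\wcol)^{\otimes k'}=(u^\bcol)^{\otimes k'}$.
\item Either $k$ is even and $\chi=1$, or $k$ is odd and $\chi^2=1$.
\item $\Fix(u^{\otimes w})$ depends only on $|w|$ and on $c(w)$ modulo $k$.
\end{enumerate}
\end{thm}
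\begin{proof}
Put $K=H\tiltimes\hat\Z$ and $\delta=\chi z^k$, so that $G=K_\delta$. The element given by Lemma~\ref{L.y} for $G$ is $y=\pi(z^2)$, and (3) says that $y^{k'}=1$. The implication $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$: By Proposition~\ref{P.tensor}, $l$ divides $k$ and hence $2k'$. In $O(H'\tiltimes\hat\Z_l)$, the element $y$ is the square of the generator of $\Z_l$. So $y^{k'}=1$.

$(3)\Rightarrow(4)$: Put $n=2k'/k$, which is $1$ for even $k$ and $2$ for odd $k$. By \eqref{eq.reduce}, $y^{k'}=\pi(z^{nk})=\pi(\chi^{-n})$. Since $\pi$ is injective on $O(K)_0$, we get $\chi^n=1$.

$(4)\Rightarrow(2)$: Put $\delta_1=z^2\in O(K)_2$ if $k$ is even, and $\delta_1=\chi z\in O(K)_1$ if $k$ is odd. In both cases $\delta=\delta_1^{k'}$, and the pair of relations $\delta=1$, $z^2=1$ is equivalent to $\delta_1=1$. Hence $G\cap O^+(F)=K_{\delta_1}$. Proposition~\ref{P.descent}(3) gives $K_{\delta_1}\tiltimes\hat\Z_k=K_\delta$.

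$(3)\Leftrightarrow(5)$: If $w$ has $b$ black letters, then $u^{\otimes w}=y^{-b}u^{\otimes|w|}$ and $c(w)=|w|-2b$. For words of a given length, $c(w)$ modulo $k$ determines $b$ modulo $k'$. So (3) implies (5). Conversely, take $w=\wcol^{k'}\bcol^{k'}$ and a non-zero $\xi\in\Fix(u^{\otimes w})$. By (5), $\xi$ is also fixed by $u^{\otimes2k'}=y^{k'}u^{\otimes w}$. Hence $y^{k'}=1$.
\end{proof}

\begin{rem}
The automorphism $z\mapsto z^*$ of $O(K)$ exchanges the two colours and sends $\delta$ to $\chi^2\delta^{-1}$. It descends to $O(G)$ if and only if $\pi(\chi^2)=1$, that is, $\chi^2=1$. So in odd degree, \eqref{eq.star} holds precisely for the globally colourized quantum groups that are invariant under colour inversion. This parallels \cite[Theorem~D]{Gro22}.
\end{rem}

\subsection{Examples}\label{secc.ex}
Throughout this subsection, $F$ is the identity matrix.

\begin{ex}
Let $k\in\N$ be arbitrary, let $H=SO_2$ be the group of rotations $R_\theta$, and put $\chi(R_\theta)=e^{ik\theta}$. Since $\chi^2\neq1$, the globally colourized group
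$$G=\{\lambda R_\theta\mid(\lambda e^{i\theta})^k=1\}$$
has degree of reflection $k$ and violates \eqref{eq.star}. This can be seen directly: $G\cap O_2$ is finite, whereas $G$ is infinite even modulo scalars. The same observation shows that the inclusion $G\subset(G\cap O^+(F))\tiltimes\hat\Z$, stated without proof in \cite[Remark~3.16]{Gro22}, does not hold in general. Taking $H=O_N^+\times SO_2$ with the same $\chi$ gives non-classical counterexamples for every $k$.
\end{ex}

\begin{ex}
Let $N$ and $k$ be even. For $H=O_N$ and $\chi=\det$, we get counterexamples to \eqref{eq.star} with irreducible fundamental representation. For $k=N$, this is the group $SU_N\cap\T O_N$.

Alternatively, let $H$ be the group of signed permutation matrices and let $\chi$ be the product of the non-zero entries. Then $H\tiltimes_\chi\hat\Z_k$ contains $S_N$ and violates \eqref{eq.star}. So \cite[Theorem~B]{Gro18} does not extend from easy quantum groups to all quantum groups containing $S_N$.
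\end{ex}

\section{Glued free products}

\subsection{Balanced quantum groups}
A word in $\wcol,\bcol$ is \emph{alternating} if adjacent letters differ. Likewise, a monomial is alternating if starred and unstarred letters alternate.

For $G,G'\subset U^+(F)$, we write $G\sim G'$ if they have the same spaces $\Fix(u^{\otimes w})$ for all alternating words $w$ of even length. Equivalently, their Haar states agree on alternating monomials of even length. Let $\Alt G\subset U^+(F)$ be the quantum group whose category is generated by these fixed spaces of $G$. We say that $G$ is \emph{alternating} if $G=\Alt G$. By \cite[Theorem~C]{Gro22}, this agrees with the terminology of that paper.

\begin{defn}
A quantum group is \emph{balanced} if $\Fix(u^{\otimes w})=\{0\}$ for all alternating words $w$ of odd length.
\end{defn}

Such words have $c(w)=\pm1$, so $k(G)\neq1$ implies that $G$ is balanced. The converse is false.

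\begin{ex}\label{E.S4}
Let $G=\hat S_4$ with $u=\diag(\rho,\sigma\rho)$, where $\rho=(1234)$ and $\sigma=(12)$. The diagonal entries have orders $4$ and $3$, so $k(G)=1$. The non-zero alternating monomials of odd length are $\rho$, $\sigma\rho$ and their inverses, so $G$ is balanced.
\end{ex}

We regard the letters $u_{ij}$ and $v_{ij}^*$ as arrows from a vertex $0$ to a vertex $1$, and the letters $u_{ij}^*$ and $v_{ij}$ as arrows from $1$ to $0$. A \emph{path} is a formal word in these letters in which each arrow starts where the previous one ends. The empty word is a closed path at either vertex. The \emph{blocks} of a path are its maximal subwords with all letters from the same factor. Every block is an alternating monomial, and blocks of even length are closed paths.

\begin{lem}\label{L.moments}
If $G\sim G'$, $H\sim H'$, and all four are balanced, then $G\tilstar H=G'\tilstar H'$.
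\end{lem}
\begin{proof}
Every monomial in the entries of $u\otimes v$ and their adjoints is a path. So it suffices to show that the Haar states of $G*H$ and $G'*H'$ agree on all paths. We use induction on the length.

Take a non-empty path with blocks $b_1,\dots,b_r$. The numbers $h(b_i)$ are the same for both free products, and they vanish for blocks of odd length. Expanding the product, we get
\begin{equation}\label{eq.centre}
b_1\cdots b_r=(b_1-h(b_1))\cdots(b_r-h(b_r))-\sum_{S\neq\emptyset}\ \prod_{i\in S}(-h(b_i))\prod_{i\notin S}b_i.
\end{equation}
Only sets $S$ of blocks of even length contribute, and deleting such blocks leaves a shorter path. By freeness, the Haar state vanishes on the first term on the right. This completes the induction.
\end{proof}

The next lemma is the case $l=0$ of \cite[Theorem~C]{Gro22}. We include a short proof.

\begin{lem}\label{L.alt}
For every $G$ we have $G\tilstar\hat\Z=\hat\Z\tilstar G=\Alt G$. This quantum group is balanced and $\Alt G\sim G$.
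\end{lem}
\begin{proof}
For an alternating word $w$ of even length, $(uz)^{\otimes w}$ equals $u^{\otimes w}$ or $z^*u^{\otimes w}z$. So $G\tilstar\hat\Z\sim G$. The exponent of $z$ defines a $\Z$-grading, so $G\tilstar\hat\Z$ is balanced.

Put $G'=\Alt G$. Since $G\subset G'$, the definition of $G'$ gives $G'\sim G$. Hence $G'\tilstar\hat\Z\sim G$, and so $G'\tilstar\hat\Z\subset G'$. Setting $z=1$ gives the opposite inclusion. Thus $G'=G'\tilstar\hat\Z$ is balanced, and Lemma~\ref{L.moments} yields
$$G'=G'\tilstar\hat\Z=(G\tilstar\hat\Z)\tilstar\hat\Z=G\tilstar(\hat\Z\tilstar\hat\Z)=G\tilstar\hat\Z.$$
The proof for $\hat\Z\tilstar G$ is symmetric.
\end{proof}

\subsection{Arbitrary factors}
For $\mu,\nu\in\{0,1\}$, let $A^{\mu\nu}\subset A$ be the span of the paths from $\mu$ to $\nu$ that use only the letters $u_{ij},u_{ij}^*$. Define $B^{\mu\nu}\subset B$ in the same way. These spaces are subcoalgebras. For instance, $A^{00}$ is the $*$-algebra generated by $UU^*$, and $B^{00}$ is the one generated by $V^*V$.

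\begin{thm}\label{T.free}
Let $G$ and $H$ be arbitrary quantum groups.
\begin{enumerate}
\item Suppose both are balanced. Then $G\tilstar H=\Alt G\tilstar\Alt H$, this quantum group is alternating, and $O(G\tilstar H)\neq A*B$. Its non-trivial irreducibles are those irreducibles $\rho_1\otimes\dots\otimes\rho_r$ of $G*H$ for which there are $\mu_0,\dots,\mu_r\in\{0,1\}$ with $\mu_0=\mu_r=0$ such that each $\rho_i$ has entries in $A^{\mu_{i-1}\mu_i}$ or $B^{\mu_{i-1}\mu_i}$.
\item Suppose one factor is not balanced. Then $O(G\tilstar H)=A*B$, and $G\tilstar H$ is alternating if and only if the other factor is.
\end{enumerate}
\end{thm}
\begin{proof}
Put $E=O(G\tilstar H)$. A closed path at $0$ is a product of terms $ax$, $x^*a^*$, $aa'^*$ and $x^*x'$ with $a,a'\in U$ and $x,x'\in V$. Since
\begin{equation}\label{eq.insert}
aa'^*=\sum_l(av_{1l})(a'v_{1l})^*,\qquad x^*x'=\sum_l(u_{l1}x)^*(u_{l1}x'),
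\end{equation}
the algebra $E$ is exactly the span of the closed paths at $0$.

(1) Lemmas \ref{L.moments} and \ref{L.alt} give $G\tilstar H=\Alt G\tilstar\Alt H$, and also
$$G\tilstar H=G\tilstar(H\tilstar\hat\Z)=(G\tilstar H)\tilstar\hat\Z=\Alt(G\tilstar H).$$

The entries of the listed representations are linear combinations of closed paths at $0$, so they lie in $E$. Conversely, let $b$ be a block from $\mu$ to $\nu$, say in $A$. Then $b-h(b)\in A^{\mu\nu}\cap\ker h$, because $1\in A^{\mu\mu}$ and $h(b)=0$ if $\mu\neq\nu$. So $b-h(b)$ is a combination of entries of non-trivial irreducibles lying in $A^{\mu\nu}$. By \eqref{eq.centre} and induction on the length, every closed path at $0$ is a combination of $1$ and of entries of the listed representations. Hence the list is complete.

Since $h$ vanishes on $A^{01}=A^{00}U$, the space $U$ is orthogonal to $A^{00}$. So the irreducible subrepresentations of $u$ are non-trivial and not in the list. Hence $E\neq A*B$.

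(2) Suppose $G$ is not balanced. A unit fixed vector $\xi$ on an alternating word $w$ of odd length gives $1=\xi^*u^{\otimes w}\xi$. Taking adjoints too, we get $1\in A^{01}\cap A^{10}$. Therefore $U\subset UA^{10}\subset A^{00}\subset E$ and $V\subset A^{01}V\subset E$. Thus $A^{00}=A$ and $E=A*B$.

If $H$ is alternating, then $G\tilstar H=G\tilstar H\tilstar\hat\Z$ is alternating. Conversely, if $G\tilstar H$ is alternating, then there is a $*$-homomorphism $E\to A*B*\C\Z$ with $ax\mapsto axz$ for $a\in U$, $x\in V$. By \eqref{eq.insert}, it is the identity on $A^{00}=A$. So it sends $x=\sum_lu_{l1}^*(u_{l1}x)$ to $xz$. This means $\Alt H=H\tilstar\hat\Z\subset H$, so $H$ is alternating.

If $H$ is not balanced, the argument is symmetric, using $ax\mapsto zax$ and $B^{00}=B$.
\end{proof}

\subsection{Free complexification}
We can now describe all free complexifications. Special cases of item (2) below are \cite[Propositions~3.30 and~3.35]{Gro22}.

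\begin{cor}\label{C.free}
Let $G$ be any quantum group.
\begin{enumerate}
\item If $G$ is balanced, then $G\tilstar\hat\Z_l=\Alt G$ for all $l\in\N_0\setminus\{1\}$.
\item Otherwise, choose an alternating word $w=\wcol\bcol\cdots\wcol$ and $0\neq\xi\in\Fix(u^{\otimes w})$. For every $l\in\N_0$, the category of $G\tilstar\hat\Z_l$ is generated by $\Cat_{\Alt G}$ and the single fixed vector $\xi^{\otimes l}$ on the word $w^l$. Moreover, $k(G\tilstar\hat\Z_l)=l$, so these quantum groups are pairwise distinct.
\end{enumerate}
\end{cor}
\begin{proof}
For $l\neq1$, the quantum group $\hat\Z_l$ is balanced and $\hat\Z_l\sim\hat\Z$. So (1) follows from Lemmas \ref{L.moments} and \ref{L.alt}.

In case (2), such $w$ and $\xi$ exist since $1\in A^{01}$. Theorem~\ref{T.free} gives $O(G\tilstar\hat\Z_l)=A*\C\Z_l$ for all $l$. Hence $G\tilstar\hat\Z_l$ is the quantum subgroup of $\Alt G=G\tilstar\hat\Z$ given by $z^l=1$. From $(uz)^{\otimes w}=u^{\otimes w}z$ we get $(uz)^{\otimes w^l}\xi^{\otimes l}=\xi^{\otimes l}z^l$. So this relation says precisely that $\xi^{\otimes l}$ is fixed. In particular, the degree of reflection divides $c(w^l)=l$. It is also a multiple of $l$, because the exponent of $z$ defines a $\Z_l$-grading.
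\end{proof}

\section{Interpolating products}

In this section $m=k(G)$ and $n=k(H)$. Let $A^\flat\subset A_0$ be the Hopf $*$-subalgebra generated by $UU^*$ and $U^*U$, and define $B^\flat\subset B_0$ in the same way.

\begin{defn}[\cite{GW22}]
For $k\in\N$, the product $G\times_{2k}H$ is the quantum subgroup of $G*H$ given by
\begin{equation}\label{eq.braid}
a_1x_1\cdots a_kx_k=x_1a_1\cdots x_ka_k,\qquad a_i\in U,\ x_i\in V.
\end{equation}
The product $G\times_0H$ is given by requiring that $A^\flat$ commute with $B$ and that $B^\flat$ commute with $A$.
\end{defn}

Put $D=O(G\times_{2k}H)$. The relations hold in $A\otimes B$, so $A$ and $B$ embed into $D$.

\subsection{Irreducibles and coamenability}
The first step is to show that \eqref{eq.braid} forces the whole degree zero part of each factor to commute with the other factor.

\begin{lem}\label{L.commute}
If $k\in\N$, then in $D$ the algebra $A_0$ commutes with $B$, and $B_0$ commutes with $A$.
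\end{lem}
\begin{proof}
With $p=u_{13}v_{23}$ and $q=v_{23}u_{13}$, relation \eqref{eq.braid} reads $p^{\otimes k}=q^{\otimes k}$. By Lemma~\ref{L.legs}, there are unitaries $s_0,\dots,s_k\in D$ with $p^{\otimes j}=q^{\otimes j}s_j$ and $s_0=s_k=1$. For $0\le j<k$,
$$q^{\otimes j}\otimes(s_jp)=p^{\otimes(j+1)}=q^{\otimes j}\otimes(qs_{j+1}).$$
Cancelling the unitary $q^{\otimes j}$, we obtain
\begin{equation}\label{eq.s}
s_jax=xas_{j+1},\qquad a\in U,\ x\in V,\ 0\le j<k.
\end{equation}

Let $C$ be the algebra of all elements of $A$ that commute with $B$ and with all $s_j$. Take $d\in C$, $a,a'\in U$ and $x,x'\in V$. By \eqref{eq.s},
$$s_j\,ad\,xx'^*a'^*s_j^*=(s_jax)\,d\,(s_ja'x')^*=x\,ada'^*\,x'^*.$$
Put $d'=ada'^*$. Substituting $x=v_{il}$, $x'=v_{i'l}$ and summing over $l$ gives
$$1\otimes s_jd's_j^*=v(1\otimes d')v^*,\qquad0\le j<k.$$
The right side does not depend on $j$, and $s_0=1$. Hence $d'$ commutes with all $s_j$, and $1\otimes d'$ commutes with $v$ and $v^*$. So $d'\in C$.

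Next, \eqref{eq.s} can be written as $ax=s_j^*xas_{j+1}$. For $d''=a^*da'$, it follows that
$$x^*d''x'=(ax)^*d\,(a'x')=s_{j+1}^*\,a^*d\,x^*x'a'\,s_{j+1}.$$
Substituting $x=v_{li}$, $x'=v_{li'}$ and summing gives $v^*(1\otimes d'')v=1\otimes s_{j+1}^*d''s_{j+1}$. Since $s_k=1$, we conclude as before that $d''\in C$.

Lemma~\ref{L.grading}(3) now gives $A_0\subset C$. The claim about $B_0$ follows because \eqref{eq.braid} is symmetric in $G$ and $H$.
\end{proof}

For $k=0$, the conclusion of the lemma holds by definition if $A^\flat=A_0$ and $B^\flat=B_0$. We have $A^\flat=A_0$ when $A$ is commutative, and also when $G$ is globally colourized, since \eqref{eq.glob} allows us to permute colours. In Example~\ref{E.S4}, on the other hand, $A_0=\C S_4$ and $A^\flat\cong\C S_3$.

Consider the group
$$\Sigma=\langle g,t\mid g^m=t^n=e,\ (gt)^k=(tg)^k\rangle,$$
which is $m[2k]n$ in the notation of \cite{Cox74}. Relations with exponent zero are void. Let $\gamma\mapsto(i(\gamma),j(\gamma))$ be the homomorphism $\Sigma\to\Z_m\times\Z_n$ with $g\mapsto(1,0)$ and $t\mapsto(0,1)$. The proof below uses the description of strongly graded rings by invertible bimodules, as in \cite{Dad80}.

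\begin{thm}\label{T.inter}
Suppose that $k\in\N$, or that $k=0$, $A^\flat=A_0$ and $B^\flat=B_0$.
\begin{enumerate}
\item There is an isomorphism of Hopf $*$-algebras
$$O(G\times_{2k}H)\cong\bigoplus_{\gamma\in\Sigma}A_{i(\gamma)}\otimes B_{j(\gamma)}\otimes\gamma\subset A\otimes B\otimes\C\Sigma.$$
\item The representations $u^\alpha\otimes v^\beta\otimes\gamma$ with $d_\alpha=i(\gamma)$ and $d_\beta=j(\gamma)$ form a complete set of pairwise inequivalent irreducibles of $G\times_{2k}H$.
\item The product $G\times_{2k}H$ is coamenable if and only if $G$ and $H$ are coamenable and $1/m+1/n+1/k\ge1$, where $1/0:=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Send $a\in A_i$ to $a\otimes1\otimes g^i$ and $b\in B_j$ to $1\otimes b\otimes t^j$. The defining relations of $D$ hold for the images, so we get a Hopf $*$-homomorphism $\Phi\colon D\to A\otimes B\otimes\C\Sigma$.

By Lemma~\ref{L.commute} or by assumption, $A_0$ commutes with $B$ and $B_0$ with $A$. So $R=A_0B_0$ is a unital subalgebra of $D$. The map $\Phi$ is injective on $R$, because its composition with the surjection $A_0\otimes B_0\to R$ is injective.

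The subspaces $Z\subset D$ with $RZ=ZR=Z$ form a monoid under multiplication, with unit $R$. Put $X_i=A_iB_0$ and $Y_j=A_0B_j$. By Lemma~\ref{L.grading},
$$X_iX_{i'}=X_{i+i'},\qquad Y_jY_{j'}=Y_{j+j'},\qquad X_0=X_m=Y_0=Y_n=R.$$
So $X_1$ and $Y_1$ are invertible elements of the monoid with $X_1^m=Y_1^n=R$. The same lemma gives $X_1=RU=UR$ and $Y_1=RV=VR$. By \eqref{eq.braid},
$$(X_1Y_1)^k=R(UV)^k=R(VU)^k=(Y_1X_1)^k.$$
Hence there is a homomorphism $\gamma\mapsto Z_\gamma$ from $\Sigma$ to the monoid with $Z_g=X_1$ and $Z_t=Y_1$.

The sum $\sum_\gamma Z_\gamma$ is a subalgebra containing $A$ and $B$, so it equals $D$. We have
$$\Phi(Z_\gamma)=A_{i(\gamma)}\otimes B_{j(\gamma)}\otimes\gamma,$$
as this holds for $g^{\pm1},t^{\pm1}$ and both sides are multiplicative in $\gamma$. These images are linearly independent, so it remains to prove injectivity on each $Z_\gamma$. If $d\in Z_\gamma$ and $\Phi(d)=0$, then $dZ_{\gamma^{-1}}\subset R\cap\ker\Phi=\{0\}$. Hence $d\in dR=dZ_{\gamma^{-1}}Z_\gamma=\{0\}$. This proves (1), and (2) follows from Wang's list of irreducibles.

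If $G$ and $H$ are coamenable and $\Sigma$ is amenable, then the product is coamenable by (1). Conversely, $D$ contains $A$, $B$ and the group algebra of the kernel of $\Sigma\to\Z_m\times\Z_n$ as Hopf $*$-subalgebras. So if the product is coamenable, then $G$ and $H$ are coamenable, and this kernel is amenable. Then $\Sigma$ is amenable too.

The element $(gt)^k$ commutes with $gt$. It also commutes with $g$, since $(gt)^kg=g(tg)^k=g(gt)^k$. So it is central, and $\Sigma$ is amenable if and only if the quotient
$$\langle g,t\mid g^m=t^n=(gt)^k=e\rangle$$
is. If one of $m,n,k$ equals one, this group is cyclic and the inequality in (3) holds. Otherwise it is a triangle group, with exponent zero read as $\infty$. It is finite or virtually abelian if $1/m+1/n+1/k\ge1$. In the remaining case it is a non-elementary Fuchsian group and so contains a non-abelian free group; see \cite{Mag74}. This proves (3).
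\end{proof}

\begin{ex}
Since $k(SU_N)=N$, the product $SU_2\times_{2k}SU_3$ is coamenable exactly for $1\le k\le6$. The product $U_N\times_{2k}U_N$ is coamenable only for $k=1$. For orthogonal factors we have $m,n\in\{1,2\}$, so all the products preserve coamenability.
\end{ex}

\subsection{Coamenability for $k=0$}
Without the assumption of Theorem~\ref{T.inter}, the product $G\times_0H$ is still an amalgamated free product. A non-trivial amalgam of discrete groups can be amenable only if both indices are two, and we prove the analogous statement here.

\begin{thm}\label{T.zero}
For arbitrary $G$ and $H$, the product $G\times_0H$ is coamenable if and only if $G$ and $H$ are coamenable and one of the following holds:
\begin{enumerate}
\item $A^\flat=A$ or $B^\flat=B$;
\item $m=n=2$, $A^\flat=A_0$ and $B^\flat=B_0$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (1) we have $D=A\otimes B$, and case (2) is covered by Theorem~\ref{T.inter}. This proves sufficiency. Conversely, let the product be coamenable. Then so are $G$ and $H$. We assume $A^\flat\neq A$ and $B^\flat\neq B$ and derive (2).

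Let $A^\perp$ be the span of the entries of the irreducibles of $G$ that do not lie in $A^\flat$. By Frobenius reciprocity, it is an $A^\flat$-bimodule. If a unitary subrepresentation $u'$ of $u$ had entries in $A^\flat$, then $a=\sum_l(au'^*_{l1})u'_{l1}\in A^\flat$ for every $a\in U$, which is excluded. So $U\subset A^\perp$. We define $B^\perp\supset V$ in the same way.

Put $D_0=A^\flat\otimes B^\flat$, $D_1=A\otimes B^\flat$ and $D_2=A^\flat\otimes B$. Comparing universal properties, we see that $D=D_1*_{D_0}D_2$. We have decompositions $D_i=D_0\oplus D_i^\perp$ of $D_0$-bimodules, where $D_1^\perp=A^\perp\otimes B^\flat$ and $D_2^\perp=A^\flat\otimes B^\perp$. In this situation, the normal form for amalgamated free products (\cite{Coh59}, see also \cite{Ver04}) gives
$$D=D_0\oplus\bigoplus_{r\ge1}\ \bigoplus_{i_1\neq i_2\neq\dots\neq i_r}D_{i_1}^\perp\cdots D_{i_r}^\perp.$$
The summands are subcoalgebras. As the sum is direct, they involve different irreducibles and are mutually orthogonal in the GNS space $L^2$ of the Haar state.

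For $i=1,2$, let $P_i$ be the projection onto the closed span of $D_0$ and of the summands with $i_1\neq i$. Then $P_1+P_2\ge1$. Moreover, $P_1$ commutes with $A^\flat$ and $P_1A^\perp P_1=\{0\}$, and the same holds for $P_2$ and $B$.

By coamenability, the counit extends to a state $\omega$ on the bounded operators on $L^2$. The algebra $D$ lies in its multiplicative domain. Put $\tau_i=\omega(P_i)$, and consider the positive functional
$$\psi(a):=\omega\bigl((P_1-\tau_1)a(P_1-\tau_1)\bigr)=\omega(P_1aP_1)-\tau_1^2\epsilon(a),\qquad a\in A.$$
It equals $(\tau_1-\tau_1^2)\epsilon$ on $A^\flat$ and $-\tau_1^2\epsilon$ on $A^\perp$. The inequality $|\psi(u_{11})|\le\psi(1)$ reads $\tau_1^2\le\tau_1-\tau_1^2$, so $\tau_1\le1/2$. Likewise $\tau_2\le1/2$. Since $\tau_1+\tau_2\ge1$, we get $\tau_1=\tau_2=1/2$.

Hence $\varphi=4\psi$ is a state on $A$, equal to $\epsilon$ on $A^\flat$ and to $-\epsilon$ on $A^\perp$. We have
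$$\sum_i\varphi\bigl((u_{ij}+\delta_{ij})^*(u_{ij}+\delta_{ij})\bigr)=\varphi(2+u_{jj}+u_{jj}^*)=0.$$
By the Cauchy--Schwarz inequality, $\varphi(au_{ij})=-\delta_{ij}\varphi(a)$ for all $a\in A$. In particular, $\varphi=\epsilon$ on $UU$. The counit is $1$ on the diagonal entries of any irreducible, so no irreducible subrepresentation of $u\otimes u$ lies in $A^\perp$. Thus $UU\subset A^\flat$.

It follows that $A^\flat$ contains all monomials of even length, so $A^\flat=A_0$. Since $\{0\}\neq UU\subset A_0\cap A_2$, the number $m$ divides $2$. As $A_0\neq A$, we get $m=2$. The same argument applies to $H$.
\end{proof}

So the extra assumption for $k=0$ in Theorem~\ref{T.inter} cannot be dropped. For the finite quantum group $G$ of Example~\ref{E.S4} we have $m=1$, and yet $G\times_0\hat\Z_2$ is not coamenable.

\end{document}
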